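\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\blacksquare$\medskip}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\Tr{{\rm Tr}}\def\tr{{\rm tr}\,}\def\ch{{\rm ch}}\def\ov{\overline}
\def\C{\mathbb C}\def\W{{\cal W}}\def\K{{\cal K}}\def\A{{\cal A}}\def\D{{\cal D}}
\def\I{{\cal I}}\def\N{{\cal N}}\def\M{{\cal M}}\def\cL{{\cal L}}\def\e{{\bf e}}

\begin{document}
\begin{center}
{\Large\bf Cayley--Hamilton Theorem for Orthosymplectic\\[4pt] Quantum Matrix Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove the Cayley--Hamilton theorem for all quantum matrix algebras of the Birman--Murakami--Wenzl type. If $q$ is not a root of unity, every such algebra has an orthosymplectic bi-rank $(m|2n)$. We give an explicit characteristic identity of the least possible order $m+2n$, and we determine all polynomial identities of the quantum matrix.
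\end{abstract}

\tableofcontents

\section{Introduction}

A quantum matrix algebra $\M(R,F)$ is built from a compatible pair of R-matrices, and the form of its Cayley--Hamilton identity is governed by $R$. For $R$ of the Hecke type the identity was found in the $GL(m)$ case in \cite{IOP1} and in the $GL(m|n)$ case in \cite{GPS1,GPS2}. The theory for the Birman--Murakami--Wenzl (BMW) type is due to Ogievetsky and Pyatov \cite{OP1}. They proved the Cayley--Hamilton theorem for the symplectic algebras \cite{OP2} and later for the orthogonal ones \cite{OP3,OP4,OP5}. Both proofs start from the vanishing of an antisymmetrizer, that is, from the finite height of $R$. The orthosymplectic case, in which this starting point is absent, is posed as an open problem in \cite{OP4}.

In the present work $R$ is an arbitrary skew invertible R-matrix of the BMW type. We impose no condition on its height, make no deformation assumption, and do not invert the 2-contraction $g$.

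Section 2 collects the facts about the BMW algebras and R-matrices that we use. In Section 3 we reduce the problem to the reflection equation algebra and derive the basic identities. Two of them, (\ref{neg}) and (\ref{slide}), are known for the affine BMW algebras \cite{BB,SW}, and Proposition \ref{frob} is a version of the Frobenius formula of \cite{HR}. We prove them in the form we need.

In Section 4 we show that, for $q$ not a root of unity, $R$ has a bi-rank $(m|2n)$, and we find all relations in the characteristic subalgebra (Theorem \ref{birank}). For Hecke symmetries the bi-rank comes from \cite{Da,H}. Our argument uses the Fock space action of induction functors, an idea taken from the theory of the Brauer algebras \cite{ES,RS}. For those algebras the tensor ideals are classified in \cite{CH,Co}, and the number $(m+1)(n+1)$ which we shall meet is known from the invariant theory of $OSp(m|2n)$ \cite{Z}.

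Section 5 contains the main results. The quantum matrix has $m+2n$ eigenvalues, and a polynomial annihilates it if and only if it vanishes on them (Theorem \ref{all}). This gives an explicit Cayley--Hamilton identity of order $m+2n$ and shows that there is none of lower order (Theorem \ref{CHT}). The symplectic and orthogonal algebras are the cases $m=0$ and $n=0$. For the former we also obtain the algebraic independence of the elementary symmetric functions, which is a hypothesis in \cite{OP2}.

At roots of unity we prove less: a nontrivial identity always exists (Proposition \ref{root}), but we do not find its order. The explicit identities of \cite{OP2,OP4} at the roots of unity allowed there are therefore not contained in our results.

\section{BMW algebras and their R-matrix representations}

\subsection{BMW algebra}

Fix $q\ne0,\pm1$ and $\mu\ne0$, and put $z=q-q^{-1}$. The algebra $\W_d$ is the quotient of the group algebra of the braid group on $d$ strands in which the elements $\kappa_i=1-z^{-1}(\sigma_i-\sigma_i^{-1})$ satisfy
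$$\sigma_i\kappa_i=\mu\kappa_i,\qquad \kappa_i\sigma_j^{\pm1}\kappa_i=\mu^{\mp1}\kappa_i\quad(|i-j|=1).$$
The quotient by the ideal $\K_d$ generated by the $\kappa_i$ is the Hecke algebra $H_d$. We write $\beta\mapsto\beta^\uparrow$ for the shift $\sigma_i\mapsto\sigma_{i+1}$. The Jucys--Murphy element $J_{d+1}=\sigma_d\cdots\sigma_1\sigma_1\cdots\sigma_d$ commutes with $\W_d$, and $J_dJ_{d+1}\kappa_d=\mu^2\kappa_d$. Conjugation by $\sigma_1\cdots\sigma_d$ takes $\beta\in\W_d$ to $\beta^\uparrow$ and $J_{d+1}$ to $\tilde J=\sigma_1\cdots\sigma_d\sigma_d\cdots\sigma_1$.

We use the following standard facts \cite{BW,W,LR,X,En}. In (W2) and (W3), $q$ is not a root of unity.
\begin{itemize}
\item[(W1)] Over $\C[\mu^{\pm1}]$ one has $\W_{d+1}=\W_d+\W_d\sigma_d\W_d+\W_d\kappa_d\W_d$. For $\alpha\in\W_{d+2}$ there is a unique $\alpha'\in\W_d$ with $\kappa_{d+1}\alpha\kappa_{d+1}=\alpha'\kappa_{d+1}$.
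\item[(W2)] $\W_d$ is cellular over $\C[\mu^{\pm1}]$. Its cell modules $U_d(\lambda)$ are labelled by partitions of $d,d-2,\dots$, and for $|\lambda|=d$ they are the irreducible $H_d$-modules. If $\chi^\lambda$ denotes their characters, then for idempotents $e,e'$
\be\label{cartan}\dim e\W_de'=\textstyle\sum_\lambda\chi^\lambda(e)\chi^\lambda(e').\ee
\item[(W3)] For generic $\mu$, $U_{d+1}(\nu)$ restricts to the direct sum of the $U_d(\lambda)$ such that $\nu$ is obtained from $\lambda$ by adding or removing a box. If the box has content $k$, then $J_{d+1}$ acts on this summand by $q^{2k}$ or by $\mu^2q^{-2k}$, respectively. Also $\chi^\lambda(\kappa_{d+1}\alpha)=\chi^\lambda(\alpha')$, with the right hand side zero for $|\lambda|=d+2$.
\end{itemize}
Character identities obtained from (W3) hold for all $\mu$, since they are polynomial in $\mu^{\pm1}$.

\subsection{BMW type R-matrices}

We follow the notation of \cite{OP2}. Let $R\in{\rm Aut}(V^{\otimes2})$ be a skew invertible R-matrix of the BMW type, and let $\rho:\sigma_i\mapsto R_i$, $\kappa_i\mapsto K_i$ be its representation. Inside traces we omit $\rho$. We write $\Tr\,Z=\tr(DZ)$ for the R-trace, and $\Tr_{i\dots j}$ for the R-trace over the spaces $i,\dots,j$.

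The operator $K$ has rank one \cite{IOP2}, and $D$ is invertible. The product $D_1D_2$ commutes with $R$, and $D_1D_2K=\mu^2K$. For any matrix $Z$ one has \cite{OP1,OP2}
\be\label{traces}
\begin{gathered}
\Tr_2R_1=I,\qquad \Tr_2K_1=\mu I,\qquad \Tr_2\bigl(R_1Z_1R_1^{-1}\bigr)=I\,\Tr\,Z,\\
K_1Z_1K_1=\mu^{-1}K_1\Tr\,Z,\qquad \Tr_2(R_1Z_1K_1)=\Tr_2(K_1Z_1R_1).
\end{gathered}
\ee
In particular $p_0:=\Tr\,I=\mu+(1-\mu^2)/z$. Every matrix on $V^{\otimes2}$ of the form $ZK$ equals $Z'_1K$ with $Z'=\mu^{-1}\Tr_2(ZK)$, and similarly for $KZ$.

The values $\mu=q,-q^{-1}$ are excluded in \cite{OP2}, but they occur for $OSp(2n|2n)$. We admit them, and for these two values we include the properties just listed in the definition of the BMW type.

\section{Quantum matrix algebra}

Let $F$ be a strict skew invertible R-matrix compatible with $R$, that is, $R_1F_2F_1=F_2F_1R_2$ and $R_2F_1F_2=F_1F_2R_1$. The algebra $\M(R,F)$ is generated by the entries of a matrix $M$, subject to
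$$R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}R_1,\qquad M_{\ov1}=M_1,\quad M_{\ov{i+1}}=F_iM_{\ov i}F_i^{-1}.$$
The 2-contraction $g$ is defined by $M_{\ov i}M_{\ov{i+1}}K_i=\mu^{-2}K_i\,g$. For $\alpha\in\W_d$ put $\ch(\alpha)=\Tr_{1\dots d}(M_{\ov1}\cdots M_{\ov d}\,\alpha)$. These elements and $g$ generate the commutative characteristic subalgebra ${\cal C}(R,F)$. The $\star$-powers of $M$ and the power sums are
$$M^{\ov k}=\Tr_{2\dots k}(M_{\ov1}\cdots M_{\ov k}R_1\cdots R_{k-1}),\qquad M^{\ov0}=I,\qquad p_k=\Tr\,M^{\ov k}.$$

Let $\Lambda=\C[g,p_1,p_2,\dots]$ be the free polynomial ring, graded by $\deg g=2$ and $\deg p_k=k$. We use the same letters for its elements and for their values in ${\cal C}(R,F)$.

\subsection{Reduction to the reflection equation algebra}

Let $\cL=\M(R,R)$, with generating matrix $L$. In this algebra $g$ and the $p_k$ are central, and $L^{\ov k}=L^k$.

\begin{lem}\label{theta}
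The assignment $L_{\ov1}\cdots L_{\ov d}\mapsto M_{\ov1}\cdots M_{\ov d}$, $d\ge0$, defines a linear isomorphism $\Theta:\cL\to\M(R,F)$. It preserves $\ch(\alpha)$ and sends $L^kf$ to $M^{\ov k}f$ for $f\in\Lambda$.
\end{lem}

\begin{proof}
Let $Z$ act in the first $k-1$ spaces. Up to an invertible numerical factor on the right, $ZM_{\ov k}$ equals $ZF_{k-1}\cdots F_1M_1$. By skew invertibility its entries span the same space as the products of entries of $Z$ by entries of $M$. So the entries of $M_{\ov1}\cdots M_{\ov d}$ form a basis of the degree $d$ part of the free algebra. By the same argument and the compatibility relations, the degree $d$ part of the ideal of relations is spanned by the entries of $[R_i,M_{\ov1}\cdots M_{\ov d}]$, $i<d$. This description does not depend on $F$. Finally, $M^{\ov k}f$ is obtained from $M_{\ov1}\cdots M_{\ov d}$ by operations involving $R$ only \cite{OP1}.
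\end{proof}

We apply this with $F=P$, the flip. If $Z\in{\rm End}(V^{\otimes d})$ commutes with $\rho(\W_d)$, then $M_1\cdots M_d\mapsto(D^{-1})^{\otimes d}Z$ respects the relations. Hence there is a linear functional on the degree $d$ part of $\cL$ with
\be\label{func}\ch(\alpha)\mapsto\tr\bigl(Z\rho(\alpha)\bigr).\ee
For $Z=I$ these functionals come from the homomorphism $M\mapsto D^{-1}$ of $\M(R,P)$. They therefore form a character $\varepsilon$ of ${\cal C}(R,F)$, with $\varepsilon(g)=1$.

\subsection{Matrix descendants}

Define an invertible map $\xi$ by $R_1Z_1K_1=\xi(Z)_1K_1$, and put
$$\pi=\mu\,\xi(L),\qquad X=R_1L_1R_1 .$$
Then $[X,L_1]=0$ and $L_1XK_1=K_1XL_1=gK_1$. By (\ref{traces}), $XK_1=\pi_1K_1$ and $K_1X=K_1\pi_1$. Hence $L\pi=\pi L=g$.

The matrix $X$ also commutes with $\pi_1$. Indeed, $R_2XR_2$ commutes with $L_1$ and $R_1$, hence with $K_1$ and $\pi_1K_1$. This gives $[X,\pi_1]R_2K_1=0$, and it remains to use $R_2K_1K_2=R_1^{-1}K_2$.

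Let $\Pi=\Lambda[\zeta,\bar\zeta]/(\zeta\bar\zeta-g)$, with $\deg\zeta=\deg\bar\zeta=1$. For $Q\in\Pi$ let $Q(L)$ be its value at $\zeta=L$, $\bar\zeta=\pi$, and put $Q(M)=\Theta(Q(L))$. For polynomials in $\zeta$ this is the substitution $\zeta^kf\mapsto M^{\ov k}f$. Let $\A_d$ be the space of values $Q(L)$ in degree $d$.

For $\alpha\in\W_{d+1}$ put
$$Y(\alpha)=\Tr_{2\dots d+1}(L_{\ov2}\cdots L_{\ov{d+1}}\,\alpha).$$
Then $\ch(\alpha)=\Tr\,(LY(\alpha))$, and $Y$ vanishes on $[\W_d^\uparrow,\W_{d+1}]$.

\begin{lem}\label{span}
The space $\A_d$ is stable under $\xi^{\pm1}$, and $\Tr$ maps it into the image of $\Lambda_d$. One has
$$Y(\W_{d+1})=\A_d,\qquad Y(\K_{d+1})\subset\pi\A_{d-1}.$$
For a braid $\alpha$, the resulting expressions for $Y(\alpha)$ and $\ch(\alpha)$ have coefficients in $\C[\mu^{\pm1}]$ which do not depend on $R$.
\end{lem}

\begin{proof}
We use induction on $d$. By (\ref{traces}),
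\be\label{xi1}\xi(Z)-\xi^{-1}(Z)=z(Z-\mu^{-1}\Tr\,Z),\qquad \Tr\,\xi(Z)=\mu\,\Tr\,Z .\ee
Let $Z\in\A_{d-1}$. Then $R_1L_1Z_1K_1=X\xi^{-1}(Z)_1K_1$, and $X$ commutes with $\xi^{-1}(Z)_1$. Hence
\be\label{xi2}\xi(LZ)=\pi\,\xi^{-1}(Z),\qquad\text{and so}\qquad\xi^{-1}(\pi Z)=L\,\xi(Z).\ee
The trace of $LZ$ lies in the image of $\Lambda_d$, and so does $\Tr(\pi Z)=\mu\Tr(L\xi(Z))$. Now (\ref{xi1}) and (\ref{xi2}) give the first statement.

By (W1), modulo commutators with $\W_d^\uparrow$ the algebra $\W_{d+1}$ is spanned by $\beta^\uparrow$, $\beta^\uparrow\sigma_1$, $\beta^\uparrow\kappa_1$ with $\beta\in\W_d$. For $\alpha\in\W_2$ one has $Y(\beta^\uparrow\alpha)=\Tr_2\bigl(R_1(LY(\beta))_1R_1^{-1}\alpha\bigr)$. So the three kinds of elements give
$$\Tr(LY(\beta)),\qquad LY(\beta),\qquad \xi(LY(\beta))=\pi\,\xi^{-1}(Y(\beta)).$$
These span $\A_d$. Since $H_{d+1}=H_d\oplus(H_d\otimes_{H_{d-1}}H_d)$, the ideal $\K_{d+1}$ is spanned modulo commutators by the same elements, with $\beta\in\K_d$ in the first two cases. Their images lie in $g\A_{d-2}+\pi\A_{d-1}=\pi\A_{d-1}$. The coefficients in every step depend only on $q$ and $\mu^{\pm1}$.
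\end{proof}

\subsection{Basic identities}

Put $\cL^1=\cL/(g-1)$ and $\Lambda^1=\Lambda/(g-1)$. A homogeneous element vanishes in $\cL^1$ if and only if it is annihilated by a power of $g$.

The matrix $X$ satisfies the reflection equation in the spaces $2,3$, with the same $g$. So $L\mapsto X$ defines a homomorphism $\Delta:\cL^1\to{\rm End}(V)\otimes\cL^1$. For an element $f$ and a matrix $Z$ over $\cL^1$ put
$$\tau f=\Delta f,\qquad \D Z=\Tr_2(R_1\,\Delta Z).$$
Thus $\tau p_k=\Tr_2X^k$, $\D I=I$ and $\D(Zf)=\D(Z)\,\tau f$. Introduce the series
$$P(t)=\sum_{k\ge1}p_kt^k,\qquad \bar P(t)=\sum_{k\ge1}\Tr(\pi^k)\,t^k,$$
$$v=\frac{zgt^2}{1-gt^2},\qquad O(t)=1+zP(t)-\mu v .$$

\begin{lem}\label{basic}
The following relations hold over $\cL^1$:
\begin{gather}
\D Y(\alpha)=Y(\alpha\tilde J),\label{DJ}\\
\D(L^k)=L\,\D(L^{k-1})+z(\tau p_k-\mu L^{-k})\qquad(k\in\mathbb Z,\ p_{-k}=\Tr\,\pi^k),\label{Drec}\\
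O(t)\,\bigl(1-z\mu^{-2}\bar P(t)+\mu^{-1}v\bigr)=(1+q^{-1}v)(1-qv),\label{neg}\\
\tau O(t)=O(t)\,\frac{(1-tL)^2(1-q^2t\pi)(1-q^{-2}t\pi)}{(1-t\pi)^2(1-q^2tL)(1-q^{-2}tL)}.\label{slide}
\end{gather}
\end{lem}

\begin{proof}
Let $b=R_2\cdots R_{d+1}$. Since $\Delta L_{\ov k}=L_{\ov{k+1}}R_k\cdots R_2R_1^2R_2^{-1}\cdots R_k^{-1}$, we get
$$R_1\,\Delta(L_{\ov2}\cdots L_{\ov{d+1}})\,\alpha^\uparrow=b\,L_{\ov2}\cdots L_{\ov{d+1}}\,\alpha\,R_{d+1}\cdots R_1 .$$
Take $\Tr_{2\dots d+2}$, move $b$ cyclically to the right, and use $R_{d+1}\cdots R_1\cdots R_{d+1}=R_1\cdots R_{d+1}\cdots R_1$. The trace over the last space gives (\ref{DJ}).

To get (\ref{Drec}), substitute $R=R^{-1}+z(1-K)$ into $\Tr_2(R_1X^k)$, and use $R_1^{-1}X=L_1R_1$ and $K_1X^k=K_1L_1^{-k}$.

Put $G=(1-tL)^{-1}$ and $\bar G=(1-t\pi)^{-1}$. Formulas (\ref{xi1}), (\ref{xi2}) and (\ref{Drec}) give
\be\label{two}
\xi(G)=\bar G\,\bigl(\mu-zt\pi G+z\mu^{-1}t\pi\,\Tr\,G\bigr),\qquad
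\D G=G\,\bigl(1+z\,\tau P-z\mu t\pi\bar G\bigr).
\ee
The trace of the first equality is (\ref{neg}), because $(1-t^2)\,t\pi G\bar G=t^2G+\bar G-1$.

Next, from $R_1^{-1}X=L_1R_1$ we have $G_1R_1^{-1}=R_1\Delta G-zG_1(1-K_1)\Delta G$. Multiply by $R_1$ on the left and take $\Tr_2$:
$$P=\tau P+z\,(\D G)(1-G)-z\mu^2\bar G+z\mu\,\xi(G)\bar G .$$
Substitute (\ref{two}) and use $LG^2-\pi\bar G^2=(1-t^2)(L-\pi)G^2\bar G^2$. The result is
$$(1-z^2t\pi\bar G^2)\,O=(1-z^2tLG^2)\,\tau O,$$
which is (\ref{slide}).
\end{proof}

We use (\ref{Drec})--(\ref{slide}) as definitions of $\D$, $\Tr$ and $\tau$ on the formal ring $\Lambda^1[\zeta^{\pm1}]$. They commute with the substitution $\zeta=L$.

\subsection{Complete symmetric functions}

From here until Subsection 5.5, $q$ is not a root of unity. Define free generators $s_k$ of $\Lambda$ over $\C[g]$ by
\be\label{newton}
O(t)=\frac{1-q^{-2}gt^2}{1-gt^2}\,\frac{S(qt)}{S(t/q)},\qquad S(t)=1+\sum_{k\ge1}s_kt^k .
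\ee
This is the Newton relation of \cite{OP1} in the form of a generating function. Thus $s_k$ is the value of $\ch$ on the $k$-th symmetrizer whenever the latter is defined. Formula (\ref{slide}) becomes
\be\label{shift}
\tau S(t)=S(t)\,\frac{(1-q^{-1}t\zeta)(1-qt/\zeta)}{(1-qt\zeta)(1-q^{-1}t/\zeta)} .
\ee

For a partition $\lambda$ we call the numbers $r_i=\lambda_i-i+1$, $i\ge1$, its occupied sites. Put $s_0=1$ and $s_k=0$ for $k<0$. For any $N$ not less than the length of $\lambda$ let
\be\label{JT}s_\lambda=\tfrac12\det\bigl(s_{r_i+j-1}+g^{j-1}s_{r_i-j+1}\bigr)_{i,j=1}^N,\qquad s_\emptyset=1 .\ee
Modulo $g$ this is the Jacobi--Trudi determinant, so the $g^js_\lambda$ form a basis of $\Lambda$.

\begin{prop}\label{frob}
For $\alpha\in\W_d$, the element $\ch(\alpha)$ is the value of
$$\chi(\alpha):=\textstyle\sum_\lambda\chi^\lambda(\alpha)\,g^{(d-|\lambda|)/2}s_\lambda .$$
\end{prop}

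\begin{proof}
For a braid $\alpha$, Lemma \ref{span} gives $f_\alpha\in\Lambda_d[\mu^{\pm1}]$ which represents $\ch(\alpha)$ for every $R$. It suffices to check $f_\alpha=\chi(\alpha)$ for the values $\mu=-q^{-1-2N}$, $N>d$.

Take the standard $Sp(2N)$ R-matrix, $F=P$, and $M\mapsto D^{-1}x$ with $x$ in the maximal torus. By the Schur--Weyl duality \cite{W,LR}, $\ch(\alpha)$ goes to $\sum\chi^\lambda(\alpha)\,sp_\lambda(x)$, where $sp_\lambda$ is the irreducible character of $Sp(2N)$. In particular $g\mapsto1$ and $s_k\mapsto sp_{(k)}$. Then $s_\lambda\mapsto sp_\lambda$ by the symplectic Jacobi--Trudi formula \cite{KT}. It remains to note that $sp_{(1)},\dots,sp_{(d)}$ are algebraically independent.
\end{proof}

\section{Relations in the characteristic subalgebra}

In this section $g=1$ unless it is written. We denote by $\I\subset\Lambda^1$ the kernel of $\Lambda^1\to\cL^1$.

\subsection{Null partitions}

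For $|\lambda|=d$ let $e_\lambda\in\W_d$ be a primitive idempotent which is nonzero on $U_d(\lambda)$, and put $T_\lambda=\chi(e_\lambda)$. Then $T_\lambda$ is $s_\lambda$ plus a combination, with nonnegative integer coefficients, of the $s_\nu$ with $|\nu|\le|\lambda|-2$. So the $T_\lambda$ form a basis.

For every primitive idempotent $e\in\W_d$, the element $\chi(e)$ is one of the $T_\lambda$. Indeed, if $e\notin\K_d$, then $e$ is conjugate to some $e_\lambda$. Otherwise $e=\beta\kappa_{d-1}\gamma$ for some $\beta,\gamma$, because $e\W_de$ is local. Then $(\gamma e\beta)'\in\W_{d-2}$ is a primitive idempotent, and it has the same $\chi$ by (W3).

We call $\lambda$ {\em null} if the number $\varepsilon(T_\lambda)={\rm rk}\,\rho(e_\lambda)$ is zero. Let $\N$ be the span of the $T_\lambda$ with $\lambda$ null. Then
$$\N\subset\I\subset\ker\varepsilon,$$
and $\chi(e)\in\N$ for every idempotent $e$ with $\rho(e)=0$.

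Let $\theta_k^+$ and $\theta_k^-$ be the operators which add and remove a box of content $k$ in the basis $s_\lambda$.

\begin{lem}\label{stable}
One has $\N\ne0$ and $\mu^2=q^{2c-2}$ for some integer $c$. Both $\N$ and $\I$ are stable under the operators $\theta_k=\theta_k^++\theta^-_{c-1-k}$.
\end{lem}

\begin{proof}
If no partition of $d$ is null, then all irreducible $H_d$-modules are composition factors of $V^{\otimes d}$. This gives $(\dim V)^d\ge\sqrt{d!}$, which is false for large $d$.

By (W3), for $\alpha\in\W_d$ and a polynomial $\varphi$,
\be\label{ind}
\chi\bigl(\alpha\,\varphi(J_{d+1})\bigr)=\textstyle\sum_k\bigl(\varphi(q^{2k})\,\theta_k^++\varphi(\mu^2q^{-2k})\,\theta_k^-\bigr)\chi(\alpha).
\ee
Group the operators $\theta_k^\pm$ according to the argument of $\varphi$. The sum over each group preserves $\N$: take for $\varphi(J_{d+1})$ a spectral idempotent. It also preserves $\I$. Indeed, by (\ref{DJ}) the operator in (\ref{ind}) acts on values in $\cL^1$ as $f\mapsto\Tr\bigl(L\,\varphi(\D)(If)\bigr)$.

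If $\mu^2\notin q^{2\mathbb Z}$, each $\theta_k^-$ forms a group by itself. Take a nonzero element of $\N$ and remove, one at a time, the boxes of a largest partition occurring in it. We get $1\in\N$, a contradiction.
\end{proof}

Replacing $R$ by $-R$ changes $(q,\mu)$ to $(-q,-\mu)$. Renaming $q$ as $-q^{-1}$ leaves $\mu$ unchanged. Neither operation changes $\M(R,F)$. Using the first for odd $c$ and the second for even $c$, we assume from now on that
\be\label{norm}\mu=q^{c-1},\qquad c\in\mathbb Z .\ee

The {\em weight} of $\lambda$ is the multiset $\{|r_i-c/2|\}$. The operator $\theta_k$ changes the weight in a way that depends only on $k$. We may choose $e_\lambda$ as a summand of a product of spectral idempotents of $J_1,\dots,J_d$. Hence, by (\ref{ind}), all partitions occurring in $T_\lambda$ have the same weight.

In particular, $T_\lambda=s_\lambda$ if for each occupied site $r>c/2$ the site $c-r$ is occupied as well. Indeed, such a partition is the smallest of its weight.

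\subsection{Stable subspaces}

Put $u=t+t^{-1}$, and let $\langle\phi\rangle$ be the constant term of $S(t)\phi(t)$. Column operations turn (\ref{JT}) into $s_\lambda=\det\langle t^{-r_i}u^{j-1}\rangle$.

Let $E_N$ be the span of the $t^{-r}$ with $1-N\le r\le c-1+N$. The map
$$\phi_1\wedge\dots\wedge\phi_N\mapsto\det\langle\phi_iu^{j-1}\rangle$$
identifies $\bigwedge^NE_N$ with the span of the $s_\lambda$ for $\lambda$ inside the $N\times(N+c-1)$ rectangle. The inclusion of this span into the next one is $w\mapsto w\wedge t^N$.

We write $\e_x=t^{-c/2-x}$. The reflection $\e_x\mapsto\e_{-x}$ splits $E_N$ into eigenspaces $E_N^\pm$. Their dimensions are $N+c_\pm$, where $c_+=\lfloor c/2\rfloor$ and $c_-=\lfloor(c-1)/2\rfloor$. Put
$$\Lambda^{i,j}=\textstyle\bigwedge^iE^+_{i+j}\otimes\bigwedge^jE^-_{i+j},\qquad
\I^{k_+,k_-}=\sum_{i\ge k_+,\ j\ge k_-}\Lambda^{i,j}.$$
The space $\Lambda^{i,j}$ is nonzero exactly when $i\ge i_0=\max(0,-c_-)$ and $j\ge j_0=\max(0,-c_+)$. We consider only such pairs.

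The vector $t^N$ is the sum of an even and an odd vector, both outside $E_N$. So a nonzero element of $\Lambda^{i,j}$ lies in $\Lambda^{i+1,j}\oplus\Lambda^{i,j+1}$, and both of its components are nonzero. Consequently, $\I^{k_+,k_-}\cap\bigwedge^NE_N$ is the sum of the $\Lambda^{i,j}$ with $i+j=N$, $i\ge k_+$, $j\ge k_-$.

\begin{lem}\label{fock}
Every nonzero subspace of $\Lambda^1$ stable under all $\theta_k$ is one of the $\I^{k_+,k_-}$.
\end{lem}

\begin{proof}
Let $N$ be large. For $1-N\le k\le c-2+N$, the operator $\theta_k$ acts on $\bigwedge^NE_N$ as the derivation induced by
$$\e_x\mapsto\e_{x+1},\qquad \e_{-x}\mapsto\e_{-x-1},\qquad x=k-c/2 .$$
These maps preserve $E_N^\pm$. Let $\mathfrak g$ be the Lie algebra they generate.

For even $c$ they act on each $E_N^\pm$ by Chevalley generators. The two dimensions differ, so $\mathfrak g=\mathfrak{sl}(E_N^+)\oplus\mathfrak{sl}(E_N^-)$.

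For odd $c$, identify $E_N^+$ with $E_N^-$ by matching $\e_x+\e_{-x}$ with $\e_x-\e_{-x}$, $x>0$. The maps with $x\ne-1/2$ generate the diagonal $\mathfrak{sl}$. The remaining one is $(p,-p)$ with $p$ a rank one projector. Hence $\mathfrak g$ contains $\mathfrak{sl}\oplus\mathfrak{sl}$ and $(1,-1)$.

In both cases the $\Lambda^{i,j}$ with $i+j=N$ are irreducible and pairwise non-isomorphic. So for large $N$ a stable subspace meets $\bigwedge^NE_N$ in a sum of some of them. Together with $(i,j)$ it contains $(i+1,j)$ and $(i,j+1)$. Let $k_+$ and $k_-$ be the least values of $i$ and $j$ that occur. Then, for $N$ large enough, all pairs with $i\ge k_+$ and $j\ge k_-$ occur.
\end{proof}

\subsection{Spectral parameterization}

Let $m,n\ge0$ be integers with $c=2+2n-m$. Put $l_+=\lfloor m/2\rfloor$ and $l_-=\lfloor(m-1)/2\rfloor$, so that $n=l_\pm+c_\mp$. Put
$$\delta_+=1-t^2,\quad\delta_-=1\quad(m\text{ even}),\qquad\quad\delta_\pm=1\mp t\quad(m\text{ odd}).$$
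Let $\Sigma_\pm$ be the family of characters of $\Lambda^1$ given by
\be\label{family}
S(t)=\delta_\pm(t)\,\frac{\prod_{j=1}^n(1-y_jt)(1-t/y_j)}{\prod_{i=1}^{l_\pm}(1-x_it)(1-t/x_i)},\qquad x_i,y_j\in\C^* .
\ee
For $m=0$ the family $\Sigma_-$ is empty. The two families correspond to the two components of $OSp(m|2n)$. We write
$$a_i=x_i+x_i^{-1},\quad b_j=y_j+y_j^{-1},\qquad A(u)=\textstyle\prod(u-a_i),\quad B(u)=\prod(u-b_j).$$

\begin{lem}\label{vanish}
The ideals of elements vanishing on $\Sigma_+$ and on $\Sigma_-$ are $\I^{l_++1,\,j_0}$ and $\I^{i_0,\,l_-+1}$, respectively. Their sum is $\Lambda^1$, and their intersection is $\I^{l_++1,\,l_-+1}$.
\end{lem}

\begin{proof}
Define $\phi_\pm$ by $\phi_\pm\delta_\pm t^{n-l_\pm}=t^{-1}-t$. Then $E_N^\pm$ consists of the $\phi_\pm G(u)$ with $\deg G<N+c_\pm$. On $\Sigma_\pm$ we have
$$S\phi_\pm=(t^{-1}-t)B/A,\qquad S\phi_\mp=\varrho\,B/A,$$
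where $\varrho$ is one of $u^2-4$, $1$, $u-2$, $u+2$. We treat $\Sigma_+$ and write $l=l_+$; the other case is the same.

Taking residues gives $\langle\phi_+G\rangle=\sum_kB(a_k)G(a_k)/A'(a_k)$. So the rows coming from $E^+_N$ span a space of dimension at most $l$, and $\Lambda^{i,j}$ vanishes for $i>l$.

Next we show that no nonzero element of $\Lambda^{l,j}$ vanishes on $\Sigma_+$. Take rows $\phi_+G_1,\dots,\phi_+G_l$ and $\phi_-G'_1,\dots,\phi_-G'_j$, where $\deg G'_\alpha<j+n$. Change the columns to $1,\dots,u^{l-1},A,Au,\dots,Au^{j-1}$. The matrix becomes block triangular. Up to a nonzero factor independent of the rows, its determinant is
$$\det\bigl(G_\alpha(a_k)\bigr)\cdot\det\bigl({\rm CT}(\varrho\,G'_\alpha Bu^{\beta-1})\bigr),$$
where CT is the constant term in $t$.

The first factor embeds $\bigwedge^lE_N^+$ into $\C[a]$. Since $\varrho$ has constant sign on $|t|=1$, the form ${\rm CT}(\varrho\,GG')$ is nondegenerate on polynomials of degree $<j+n$. The vectors $B\wedge Bu\wedge\dots\wedge Bu^{j-1}$ span the $j$-th exterior power of this space, because they are dual to the exterior products of the evaluations at $b_1,\dots,b_n$. So the second factor embeds $\bigwedge^jE_N^-$ into $\C[b]$. The tensor product of the two embeddings is injective.

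Finally, let $0\ne w\in\bigoplus_{i\le l}\Lambda^{i,N-i}$, and let $i$ be the least index with a nonzero component. Set $a_k=b_k$ for $l-i$ values of $k$; this is possible since $i\ge i_0$. We get the family with $i$ in place of $l$. On it all components of $w$ vanish except the $i$-th.

The last two statements are read off in $\bigwedge^NE_N$ for large $N$.
\end{proof}

\subsection{Bi-rank}

The occupied sites $r_1,\dots,r_{m+1}$ of the rectangle $((n+1)^{m+1})$ are symmetric about $c/2$. So for this partition $T_\lambda=s_\lambda\in\Lambda^{l_++1,\,l_-+1}$. If this element lies in $\I$, it is killed by $\varepsilon$, and $\lambda$ is null. By Lemma \ref{fock},
\be\label{rect}
\Lambda^{l_++1,\,l_-+1}\subset\I\quad\Longrightarrow\quad\I^{l_++1,\,l_-+1}\subset\N .
\ee
For even $c$, the next lemma ties the two components together.

\begin{lem}\label{domino}
Let $c$ be even, $l\ge1$ and $n=l+c/2-1\ge0$. If $\I$ contains one of the spaces $\Lambda^{l,l}$ and $\Lambda^{l+1,l-1}$, then it contains both.
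\end{lem}

\begin{proof}
Consider
$$\lambda=((n+1)^{l-1},n^{l+1}),\qquad\lambda'=((n+1)^l,n^l),\qquad\lambda''=((n+1)^{l+1},n^{l-1}).$$
With $w=\bigwedge_{x=2}^l\e_x\wedge\e_{-x}$, the elements $s_\lambda,s_{\lambda'},s_{\lambda''}$ are, up to a common sign,
$$\e_0\wedge\e_{-1}\wedge w,\qquad\e_1\wedge\e_{-1}\wedge w,\qquad\e_1\wedge\e_0\wedge w .$$
Thus $s_{\lambda''}+s_\lambda\in\Lambda^{l,l}$ and $s_{\lambda''}-s_\lambda\in\Lambda^{l+1,l-1}$. Also $T_\lambda=s_\lambda$. If $\lambda$ is null, both spaces lie in $\I$ by Lemma \ref{fock}. We assume that $\lambda$ is not null and derive a contradiction.

\smallskip
{\em Step 1: $T_{\lambda''}=s_{\lambda''}$.} Let $k=|\lambda|$ and $e=e_\lambda$. By (\ref{cartan}), $e\W_ke=\C e$.

Apply $\Delta$ to $\cL^1$ $k$ times, and then substitute $L\mapsto\mu^{-1}I$. This gives the representation $L\mapsto\mu^{-1}\rho(J_{k+1})$ on $V^{\otimes k}$. For $k=0$ the value of $O(t)$ is
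$$\frac{(1+qt)(1-t/q)(1-\mu t)}{(1-t^2)(1-t/\mu)} .$$
By (\ref{slide}), each box of $\lambda$ contributes one factor, and the product telescopes. So $O(t)$ acts on the image of $\rho(e)$ by
$$\frac{(1+qt)(1-t/q)}{1-t^2}\prod_x\frac{1-t/x}{1-tx}.$$
Here $x=\mu^{-1}q^{2j}$ for each addable box of $\lambda$, and $x=\mu q^{-2j}$ for each removable box, $j$ being the content. We have $\theta_{c/2}s_\lambda=s_{\lambda'}$ and $\theta_{c/2-1}s_\lambda=0$. Hence $x=q$ occurs and $x=q^{-1}$ does not, so $P(t)$ has a pole at $t=q^{-1}$.

Let $E$ and $E'$ be the spectral idempotents of $\mu^{-1}J_{k+1}$ and $\mu^{-1}J_{k+2}$ for the eigenvalues $q$ and $q^{-1}$, respectively. By (\ref{ind}),
$$\chi(eE)=s_{\lambda'},\qquad\chi(eEE')=s_{\lambda''}+s_\lambda .$$
By (\ref{cartan}), $J_{k+1}eE$ is a multiple of $eE$. So the pole means that $\Tr_{k+1}\rho(eE)\ne0$. In other words,
$$\kappa_{k+1}eE\kappa_{k+1}=\gamma\,e\kappa_{k+1},\qquad\gamma\ne0 .$$
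Then $\tilde e=\gamma^{-1}eE\kappa_{k+1}eE$ is an idempotent with $\chi(\tilde e)=s_\lambda$. It is a summand of $eEE'$, since $J_{k+1}J_{k+2}\kappa_{k+1}=\mu^2\kappa_{k+1}$. The complementary summand $\tilde e''$ has $\chi(\tilde e'')=s_{\lambda''}$, which proves the claim.

\smallskip
{\em Step 2.} Now $\varepsilon(s_{\lambda''}+s_\lambda)>0$, so $\Lambda^{l,l}\not\subset\I$. Therefore $s_{\lambda''}-s_\lambda\in\I$, and $\lambda''$ is not null either. Also $\Lambda^{l+1,l}\subset\I$, so $\I^{l+1,l}\subset\N$ by (\ref{rect}).

For each $N$, the partitions in $\bigwedge^NE_N$ of the weight of $\lambda$ span the same space as the vectors $\e_0\wedge w\wedge\bigwedge_x(\e_x\pm\e_{-x})$, with $x$ running over a fixed set. Such a vector lies in $\I^{l+1,l}$ unless all its signs are equal. So this weight space has dimension at most two modulo $\N$. Hence $\lambda$ and $\lambda''$ are the only non-null partitions of this weight.

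Choose $j$ with $g^j(s_{\lambda''}-gs_\lambda)=0$ in $\cL$, and put $d=|\lambda''|+2j$. For an idempotent $e_0\in\W_{d'}$, $d'\ge1$, the element $e_0\kappa_{d'+1}\kappa_{d'}e_0\in\W_{d'+2}$ is an idempotent, and its $\chi$ is $g\chi(e_0)$. Starting from $\tilde e$ and $\tilde e''$, we get idempotents $e_1,e_2\in\W_d$ with $\chi(e_1)=g^{j+1}s_\lambda$ and $\chi(e_2)=g^js_{\lambda''}$. Thus $\ch(e_1)=\ch(e_2)$.

Decompose $1\in\W_d$ into orthogonal primitive idempotents $e'$. Let $Z$ be the sum of the $\rho(e')$ with $\chi(e')=T_\lambda$. For every other $e'$ with $\rho(e')\ne0$, the element $\chi(e')$ does not involve $s_\lambda$. By (\ref{cartan}), $Z$ is central in $\rho(\W_d)$, and $Z\rho(e_1)=\rho(e_1)\ne0$, while $Z\rho(e_2)=0$. So the functional (\ref{func}) separates $\ch(e_1)$ from $\ch(e_2)$, a contradiction.
\end{proof}

\begin{theor}\label{birank}
Let $R$ be a skew invertible BMW type R-matrix, with $q$ not a root of unity, normalized as in (\ref{norm}). There is a unique pair of integers $m,n\ge0$ with $\mu=q^{1-m+2n}$ and the following property. For any $F$, a homogeneous element of $\Lambda$ is zero in $\M(R,F)$ if and only if it vanishes on $\Sigma_+\cup\Sigma_-$. Moreover $\I=\N$, and the least degree of a relation is $(m+1)(n+1)$.
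\end{theor}

We call $(m|2n)$ the {\em bi-rank} of $R$, and we say that $\M(R,F)$ is of the $OSp(m|2n)$ type.

\medskip
\begin{proof}
By Lemmas \ref{stable} and \ref{fock}, $\I=\I^{k_+,k_-}$. Here $(k_+,k_-)\ne(i_0,j_0)$, since $1\notin\I$.

If $c$ is odd, the automorphism $L\mapsto-L$ acts by $t\mapsto-t$ and exchanges $\Lambda^{i,j}$ with $\Lambda^{j,i}$. So $k_+=k_-$.

If $c$ is even, Lemma \ref{domino} with $l=k_-$ excludes $k_+\le k_-$. (Here $l\ge1$, because $\Lambda^{0,0}=\C$.) With $l=k_+-1$ it excludes $k_+\ge k_-+2$. So $k_+=k_-+1$.

In both cases $k_\pm=l_\pm+1$ for a unique pair $m,n\ge0$. Now (\ref{rect}) gives $\I=\N$, and Lemma \ref{vanish} identifies this ideal. A homogeneous element of $\Lambda$ which lies in $\N$ at $g=1$ is a combination of elements $g^j\chi(e_\lambda)$ with $\lambda$ null. It is therefore zero in $\cL$, and by Lemma \ref{theta} in $\M(R,F)$.

The rectangle gives a relation of degree $(m+1)(n+1)$. Conversely, let $\lambda$ be a null partition of least size, and let a box of content $k$ be removable from it. By positivity of coefficients, $\theta_{c-1-k}T_\lambda$ is a nonzero element of $\N$. It must involve a partition of size at least $|\lambda|$, so a box of content $c-1-k$ is addable to $\lambda$.

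The contents of addable and removable boxes alternate, and the two extreme ones are addable. The reflection $k\mapsto c-1-k$ thus matches the removable boxes with all addable boxes but one. The exception is extreme, since the two extreme contents cannot both be reflected strictly between them.

Consequently, either the occupied sites above the first empty one, or the empty sites below the last occupied one, form a set symmetric about $c/2$. In both cases $\{r_1,\dots,r_N\}$ is symmetric for a suitable $N$. Then $T_\lambda=s_\lambda$ lies in some $\Lambda^{i,j}$ with $i+j=N$, which forces $N\ge m+1$. Finally, $|\lambda|=N(N+c-1)/2\ge(m+1)(n+1)$.
\end{proof}

\section{Cayley--Hamilton theorem}

In Subsections 5.1--5.3, $(m|2n)$ is the bi-rank of $R$.

\subsection{Eigenvalues}

Let $S\in\Sigma_\pm$ be generic, that is, let $q$, $x_i$, $y_j$ be multiplicatively independent. Its {\em eigenvalues} are the $m+2n$ numbers
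\be\label{eig}
qx_i^{\pm1},\qquad q^{-1}y_j^{\pm1},\qquad\text{and those }\omega\in\{1,-1\}\text{ for which }\delta_\pm(\omega)\ne0 .
\ee
On $\Sigma_\pm$ one has $S(t)=\mp t^cS(1/t)$. By (\ref{newton}), $P(t)$ is rational and finite at infinity, and its poles are simple. At $\omega\in\{1,-1\}$ the coefficient of $(1-\omega t)^{-1}$ in $P(t)$ equals $\mu(1\mp\omega^c)/2$. So the poles of $P(t)$ are exactly the inverses of the eigenvalues. The same symmetry of $S$, together with (\ref{neg}), gives $P(1/t)=-p_0-\bar P(t)$. Hence
\be\label{powers}
p_k=\textstyle\sum_\omega\gamma_\omega\,\omega^k\quad\text{for all }k\in\mathbb Z,
\ee
where all $\gamma_\omega\ne0$, and $\gamma_\omega=\mu$ for an eigenvalue $\omega=\pm1$.

We say that $Q\in\Lambda^1[\zeta^{\pm1}]$ {\em vanishes on the spectrum} if $Q(S,\omega)=0$ for all generic $S\in\Sigma_\pm$ and all eigenvalues $\omega$ of $S$. For a homogeneous $Q\in\Pi$ this refers to its image at $g=1$.

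\begin{lem}\label{closed}
If $Q$ vanishes on the spectrum, then so does $\D Q$, and $\Tr\,Q\in\I$.
\end{lem}

\begin{proof}
The second statement follows from (\ref{powers}). For the first, fix $(S,\omega)$, and let $S'$ be the value of (\ref{shift}) at $\zeta=\omega$. We mark quantities referring to $S'$ by primes.

For $\omega=qx$, with $x$ one of the $x_i^{\pm1}$, the series $S'$ is obtained from $S$ by $x\mapsto q^2x$. For $\omega=q^{-1}y$ it is obtained by $y\mapsto q^{-2}y$. For $\omega=\pm1$ we have $S'=S$. In all cases $S'$ is a generic point of the same family, and $\omega^{-1}$ is one of its eigenvalues.

The last term of the recursion (\ref{Drec}) is $z\bigl(\sum\gamma'_{\omega'}\omega'^k-\mu\omega^{-k}\bigr)$. It contains no multiple of $\omega^k$. Indeed, $\omega\ne\pm1$ is not an eigenvalue of $S'$, while for $\omega=\pm1$ the two contributions cancel. So the value of $\D(\zeta^k)$ at $(S,\omega)$ has the form
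$$C\omega^k+\textstyle\sum_{\omega'\ne\omega}C_{\omega'}\omega'^k,$$
with constants independent of $k$ and with $\omega'$ running over the eigenvalues of $S'$.

For $\omega\ne\pm1$, the condition $\D(1)=1$ gives
$$C=1+zP'(1/\omega)-\mu v(1/\omega)=O'(1/\omega).$$
This is zero by (\ref{newton}): at $t=1/\omega$, either $S'(t/q)$ has a pole or $S'(qt)$ has a zero. Thus in all cases $(\D Q)(S,\omega)$ is a linear combination of the values of $Q$ at $S'$ and its eigenvalues.
\end{proof}

\subsection{All identities of the quantum matrix}

\begin{theor}\label{all}
A homogeneous element $Q\in\Pi$ satisfies $Q(M)=0$ in $\M(R,F)$ if and only if it vanishes on the spectrum.
\end{theor}

\begin{proof}
By Lemma \ref{theta} we may take $M=L$. If $Q(L)=0$, then $\Tr(\zeta^kQ)\in\I$ for all $k$. By Theorem \ref{birank} and (\ref{powers}), $\sum_\omega\gamma_\omega\omega^kQ(S,\omega)=0$ for all $k$. So $Q$ vanishes on the spectrum.

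We prove the converse by induction on $d=\deg Q$. By Lemma \ref{span}, $Q(L)=Y(\alpha)$ for some $\alpha\in\W_{d+1}$. By (\ref{DJ}), the elements $\chi(\alpha\tilde J^k)$ and $\Tr(\zeta\,\D^kQ)$ have the same value in $\cL^1$, and this value is zero by Lemma \ref{closed}. Hence $\chi(\alpha\tilde J^k)\in\I=\N$. Comparing terms of top degree, we get
$$\chi^\lambda(\alpha\tilde J^k)=0\qquad\text{for all }k\ge0\text{ and all non-null }\lambda\text{ with }|\lambda|=d+1 .$$

The restriction of $U_{d+1}(\lambda)$ to $\W_d^\uparrow$ is semisimple and multiplicity free, and $\tilde J$ has distinct eigenvalues on its summands. So the powers of $\tilde J$ span the commutant of $\W_d^\uparrow$. It follows that $\alpha$ acts on $U_{d+1}(\lambda)$ as a sum of commutators with elements of $\W_d^\uparrow$. The matrix blocks of $H_{d+1}$ with null labels lie in the image of $\ker\rho$. Therefore
$$\alpha\in\ker\rho+\K_{d+1}+[\W_d^\uparrow,\W_{d+1}].$$

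By Lemma \ref{span}, $Q(L)=\pi\,Q_1(L)$ for some $Q_1$ of degree $d-1$, where $Q_1=0$ if $d=0$. By the first part of the proof, $Q-\bar\zeta Q_1$ vanishes on the spectrum. So does $Q_1$, since the eigenvalues are nonzero. By induction $Q_1(L)=0$.
\end{proof}

\subsection{Cayley--Hamilton theorem: type $OSp(m|2n)$}

We now restore $g$. For odd $m$ we adjoin $\nu_0$ with $\nu_0^2=g$; it will drop out of the identity. In (\ref{family}) we replace $1/x_i$, $1/y_j$ by $g/x_i$, $g/y_j$, and we put
$$\begin{array}{lllll}
m\text{ even:}&\delta_+=1-gt^2,&\delta_-=1,&\varpi_+=1,&\varpi_-=\zeta^2-g;\\[2pt]
m\text{ odd:}&\delta_+=1-\nu_0t,&\delta_-=1+\nu_0t,&\varpi_+=\zeta+\nu_0,&\varpi_-=\zeta-\nu_0 .
\end{array}$$
Define elements $h_k^\pm$, linear in the $s_i$, and their Jacobi--Trudi determinants by
\be\label{hk}
\begin{gathered}
S(t)=\delta_\pm(t)\,(1+gt^2)^{n-l_\pm}\sum_{k\ge0}h_k^\pm\Bigl(\frac t{1+gt^2}\Bigr)^k,\\
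h_\lambda^\pm=\det\bigl(h^\pm_{\lambda_i-i+j}\bigr).
\end{gathered}
\ee
With $[i,j]=((n+1)^i,n^{l_\pm-i},j)$, put
\be\label{Cpm}
C_\pm(\zeta)=\varpi_\pm\sum_{i=0}^{l_\pm}\sum_{j=0}^n(-1)^iq^{i-j}\,h^\pm_{[i,j]}\,
\zeta^{i+j}(\zeta^2+q^2g)^{l_\pm-i}(\zeta^2+q^{-2}g)^{n-j},
\ee
and let $f_\pm=h^\pm_\lambda$ for the rectangle $\lambda=((n+1)^{l_\pm+1})$. For $m=0$ this means $f_-=1$ and $C_-=0$.

\begin{theor}\label{CHT}
Let $R$ be a skew invertible BMW type R-matrix, with $q$ not a root of unity, and let $(m|2n)$ be its bi-rank. The polynomial
$$C(\zeta)=f_-C_+(\zeta)+f_+C_-(\zeta)=\sum_{k=0}^{m+2n}\zeta^{m+2n-k}\,\epsilon_k$$
has its coefficients $\epsilon_k$ in $\Lambda$. In every quantum matrix algebra $\M(R,F)$ the Cayley--Hamilton identity
\be\label{CH}\sum_{k=0}^{m+2n}M^{\ov{m+2n-k}}\,\epsilon_k=0\ee
holds. Its leading coefficient is not a zero divisor in ${\cal C}(R,F)$. Every identity of lower order with coefficients in ${\cal C}(R,F)$ has all its coefficients equal to zero.

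Under the spectral parameterization $\Sigma_\pm$ one has $f_\pm=0$ and
\be\label{factor}
\begin{split}
C_\pm(\zeta)={}&\prod_{i,j}\Bigl(x_i+\frac g{x_i}-y_j-\frac g{y_j}\Bigr)\cdot\varpi_\pm\\
&\times\prod_{i=1}^{l_\pm}(\zeta-qx_i)\Bigl(\zeta-\frac{qg}{x_i}\Bigr)\prod_{j=1}^n\Bigl(\zeta-\frac{y_j}q\Bigr)\Bigl(\zeta-\frac g{qy_j}\Bigr).
\end{split}
\ee
\end{theor}

\begin{proof}
Put $a_i=x_i+g/x_i$ and $b_j=y_j+g/y_j$. On $\Sigma_\pm$, formula (\ref{hk}) says that
$$\textstyle\sum_kh_k^\pm T^k=\prod_j(1-b_jT)\big/\prod_i(1-a_iT).$$
So the $h_\lambda^\pm$ become supersymmetric Schur functions. These vanish if $\lambda$ contains $((n+1)^{l_\pm+1})$, and the factorization formula of \cite{BR} gives
$$h^\pm_{[i,j]}=(-1)^je_i(a)\,e_j(b)\textstyle\prod_{k,k'}(a_k-b_{k'}),$$
where $e_i$ are the elementary symmetric polynomials. This proves $f_\pm=0$ and (\ref{factor}).

Hence $f_-C_+$ and $f_+C_-$ vanish on the spectrum. For even $m$ each of them is homogeneous. For odd $m$ they have the same degree and are exchanged by $\nu_0\mapsto-\nu_0$, so their sum lies in $\Lambda[\zeta]$. Theorem \ref{all} gives (\ref{CH}).

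For $m\ge1$, the element $f_\mp$ is a nonzero polynomial of degree $(l_\mp+1)(n+1)<(m+1)(n+1)$. It vanishes on $\Sigma_\mp$, so by Theorem \ref{birank} it does not vanish on $\Sigma_\pm$. Thus, for every $m$, the coefficient $\epsilon_0$ is nonzero on each nonempty family. By Theorem \ref{birank}, ${\cal C}(R,F)$ embeds in the product of the rings of functions on these families, with $g$ restored. These rings are domains, so $\epsilon_0$ is not a zero divisor.

Finally, each homogeneous component of an identity of lower order has $m+2n$ distinct roots at every generic point of $\Sigma_\pm$. So its coefficients vanish on $\Sigma_\pm$, and hence in ${\cal C}(R,F)$.
\end{proof}

\begin{rem}{\rm
Suppose that $g$ is inverted and, for odd $m$, that $\nu_0$ is adjoined. By Lemma \ref{vanish}, the characteristic subalgebra then contains two complementary idempotents $\iota_\pm$, equal to $1$ on $\Sigma_\pm$. Theorem \ref{all} gives $C_\pm(M)\,\iota_\pm=0$. For $n=0$ these identities are monic. They correspond to the three cases distinguished in \cite{OP4}: odd height, and the two components for even height.
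}\end{rem}

\begin{rem}\label{parent}{\rm
Let $m=2l$. By the same proof, $M$ is annihilated by the element
$$f_-\sum_{i=0}^l\sum_{j=0}^n(-1)^ih^+_{[i,j]}\,(q^{-1}\zeta+q\bar\zeta)^{l-i}(q\zeta+q^{-1}\bar\zeta)^{n-j},$$
of degree $(m+1)(n+1)-1$. For the reflection equation algebra with $m=0$, this is the parent identity of \cite{OP2}.
}\end{rem}

\subsection{Examples}

{\em Symplectic and orthogonal types.} Let $R$ be of the $Sp(2k)$ type in the sense of \cite{OP2}. After renaming $q$ as $-q^{-1}$ we have $\mu=q^{2k+1}$, and the row $(k+1)$ is null. So $n=k+m/2$ and $(m+1)(n+1)\le k+1$, which gives the bi-rank $(0|2k)$. Our $s_i$ are then the elementary symmetric functions of \cite{OP2}, and (\ref{CH}) is the Cayley--Hamilton identity proved there. Theorem \ref{birank} shows in addition that ${\cal C}(R,F)$ is freely generated by $g,s_1,\dots,s_k$.

For the $O(k)$ type, $\mu=q^{1-k}$ and the column $(1^{k+1})$ is null. In the same way the bi-rank is $(k|0)$.

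\medskip
{\em Standard orthosymplectic R-matrices.} The standard $OSp(m|2n)$ R-matrix is of the BMW type with $\mu=q^{1-m+2n}$ \cite{LZZ}. At $q=1$ it becomes the super-flip. We check that its bi-rank is $(m|2n)$ for every $q$ which is not a root of unity.

The numbers $\varepsilon(s_k)$ are integers, because the $T_\lambda$ form a basis of the $\mathbb Z$-span of the $s_\lambda$. By (\ref{newton}) and $\varepsilon(p_k)=\tr(R_1\cdots R_{k-1})$, they are also rational functions of $q^{1/2}$, regular at $1$. So they are constant, and the limit $q\to1$ gives
$$\varepsilon(S(t))=(1-t^2)(1+t)^{2n}/(1-t)^m .$$
This is a point of one of the families $\Sigma_\pm$ for $(m|2n)$. Hence $((n+1)^{m+1})$ is null, and the bi-rank is $(m-2j\,|\,2n-2j)$ for some $j\ge0$.

If $j>0$, then $\varepsilon$ annihilates the ideal of one of the two smaller families. It cannot be the family of the opposite sign, because its ideal and that of $\Sigma_\pm$ sum to $\Lambda^1$. The ideal of the family of the same sign contains $h^\pm_{(n^{l_\pm})}$, and the value of this element is $\prod(a_i-b_k)\ne0$, as $a_i=2$ and $b_k=-2$. So $j=0$.

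\medskip
{\em Type $OSp(2|2)$.} Here $\mu=q$. Put $h_1=s_1$, $h_2=s_2+g$ and $h_3=s_3+2gs_1$. Then $f_-=s_2-g$, $f_+=h_2^2-h_1h_3$, and
\begin{align*}
C_+={}&h_1(\zeta^2+q^2g)(\zeta^2+q^{-2}g)-qh_2\,\zeta(\zeta^2+q^{-2}g)\\
&+q^{-1}(h_1^2-h_2)\,\zeta(\zeta^2+q^2g)-(h_1h_2-h_3)\,\zeta^2,\\
C_-={}&(\zeta^2-g)(\zeta^2+q^{-1}s_1\zeta+q^{-2}g).
\end{align*}
Both $f_-C_+$ and $f_+C_-$ annihilate $M$.

\subsection{Roots of unity}

The results of Subsections 3.1--3.3 hold for all $q\ne0,\pm1$. They suffice to prove that an identity exists.

\begin{prop}\label{root}
For any $q\ne0,\pm1$, the matrix $M$ of a BMW type algebra $\M(R,F)$ satisfies an identity $\sum_kM^{\ov k}c_k=0$ with $c_k\in{\cal C}(R,F)$ not all zero.
\end{prop}

\begin{proof}
By Theorem \ref{CHT} we may assume that $q^2$ has finite order $\ell\ge2$. Suppose that there is no such identity.

Define free generators $o_k$ of $\Lambda^1$ by $\log O(t)=\sum o_kt^k/k$. By (\ref{slide}),
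$$\tau o_k=o_k+(q^k-q^{-k})^2(\zeta^k-\zeta^{-k}).$$
For $f\in\I$ we have $(\tau f)(L)=0$ over $\cL^1$. After multiplication by powers of $L$ and $g$ this becomes an identity in $\cL$. So, by our assumption, all coefficients of $\tau f$ lie in $\I$. Thus $\I$ is invariant under the above translations for every $\zeta\in\C^*$. The functions $\zeta^k-\zeta^{-k}$ are linearly independent, so $\I$ is stable under $\partial/\partial o_k$ whenever $\ell\nmid k$.

The partition $((\ell-1)j,\dots,2(\ell-1),\ell-1)$ is an $\ell$-core, so its Specht module is irreducible \cite{Ma}. Let $d$ be its size. By the hook formula the dimension of this module is at least $d!/(\ell j)^d$, which exceeds $(\dim V)^d$ for large $j$. Hence there is an idempotent $e\in\W_d$ with $\rho(e)=0$ and with nonzero image in $H_d$.

Modulo commutators and $\K_d$, write $e$ as a combination, with coefficients $c_\nu$, of Coxeter elements of the Young subgroups of type $\nu$. By Lemma \ref{span}, $\I$ contains an element $f$ with top degree part $\sum c_\nu p_{\nu_1}p_{\nu_2}\cdots$.

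The trace of $e$ in the faithful tensor representation of $H_d$ on $(\C^d)^{\otimes d}$ is positive. By the Frobenius formula of \cite{Ra}, it is the value of this top degree part at
$$1+zP(t)=\Bigl(\frac{1-t/q}{1-qt}\Bigr)^d,\qquad\text{that is, at }g=0,\ \ o_k=d\,(q^k-q^{-k}).$$
At this point $o_k=0$ for $\ell\mid k$. So $f$ contains a monomial of degree $d$ in the $o_k$ with $\ell\nmid k$. Differentiating by this monomial gives $1\in\I$, which contradicts $\I\subset\ker\varepsilon$.
\end{proof}

\end{document}
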